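\documentclass[aps,pre]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Spectral Clustering of Hypergraphs and Planted Factor Graphs with the Bethe Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The negative eigenvectors of the Bethe Hessian recover the communities of a sparse random graph down to the Kesten--Stigum threshold. We prove that the same holds for sparse planted factor graphs with interactions of any bounded order, a class that includes non-uniform hypergraph block models and planted constraint satisfaction problems. In particular we prove the conjecture of Fernandez, Stephan and Zhu on the hypergraph Bethe Hessian. The main tool is an operator inequality that bounds the Bethe Hessian from below in terms of the mean of its weight matrix, at every temperature and for arbitrary matrix weights. It implies that a negative outlier always carries information on the labels, so that the threshold can be reached without knowing the model. The inequality follows from a short martingale argument and uses no information on the non-backtracking spectrum.
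\end{abstract}

\maketitle

Recovering hidden groups from few interactions is a basic problem of statistical inference. Its usual test case is the stochastic block model (SBM), in which $n$ vertices are split into $q$ equal groups and two vertices are joined with probability $c_{\rm in}/n$ if they share a group and $c_{\rm out}/n$ otherwise. If $d$ is the average degree, efficient recovery is expected to be possible exactly above the Kesten--Stigum (KS) threshold \cite{decelle}
\begin{equation}\label{ks}
|c_{\rm in}-c_{\rm out}|>q\sqrt d\, .
\end{equation}
Interactions often involve more than two vertices and come in several kinds, as with the hyperedges of a hypergraph or the clauses of a formula. Such data form a planted factor graph. Condition (\ref{ks}) then becomes $\kappa>1$, where $\kappa$ measures the instability of the uninformative fixed point of belief propagation (BP) \cite{LMR}.

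For graphs, the non-backtracking matrix reaches the threshold \cite{redemption,BLM}. Saade, Krzakala and Zdeborov\'a \cite{SKZ} proposed to replace it with the symmetric Bethe Hessian $(r^2-1)I-rA+D$ at $r=\pm\sqrt d$, where $A$ and $D$ are the adjacency and degree matrices. They argued that its negative eigenvalues count the detectable groups and that the associated eigenvectors reveal them. After related work on robust recovery \cite{MRW}, Stephan and Zhu \cite{SZ} proved the count for $d\ge2$ and recovery for large $d$. Dong and McKenzie recently obtained both the count \cite{DM1} and recovery \cite{DM2} for every $d>1$, for graphs in which all groups have the same expected degree.

Beyond graphs, the known guarantees rest on non-backtracking walks. For non-uniform hypergraphs, Fernandez, Stephan and Zhu \cite{FSZ} analyze a non-backtracking matrix with one scalar weight per layer, which reaches the BP threshold for two groups. They also write down the corresponding Bethe Hessian (see also \cite{LSP}), and conjecture that it reaches this threshold too. For general planted factor graphs with $\kappa>1$, Liu, Mohanty and Raghavendra \cite{LMR} use long non-backtracking walks, weighted according to the known model, to produce a list of vectors of which one correlates with the labels.

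We show here that the Bethe Hessian suffices in this generality. We determine the number of its negative outliers, and prove that its lowest non-trivial eigenvector correlates with the labels whenever $\kappa>1$. This proves the conjecture of \cite{FSZ}. With three groups it also covers hypergraphs for which no scalar weights meet the condition of \cite{FSZ}. Finally, a search over the weights reaches $\kappa>1$ with no knowledge of the model. The counting and recovery statements for graphs are a special case.

Section~\ref{sec:BH} defines the matrix and states the results. Section~\ref{sec:PW} relates it to non-backtracking walks and to the Bethe free energy, and credits the ideas used in the proofs. The proofs are in Sec.~\ref{sec:spec}, and Sec.~\ref{sec:ex} works out examples.

\section{Clustering based on the Bethe Hessian of a factor graph}\label{sec:BH}

A factor $a$ is an ordered tuple of $k_a\ge2$ distinct vertices of $[n]$. Fix an integer $p\ge1$. A \emph{weight} for $a$ is a symmetric matrix $W_a$, made of $k_a\times k_a$ blocks $W_a^{uv}$ of size $p\times p$, such that
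\begin{equation}\label{adm}
W_a^{uu}=0\, ,\qquad I+W_a\succ0\, .
\end{equation}
For $x=(x_i)\in(\R^p)^n$, let $x_a$ be its restriction to $a$. The Bethe Hessian is the symmetric $np\times np$ matrix defined by
\begin{equation}\label{BH}
x^THx=\sum_i|x_i|^2+\sum_a x_a^TK_ax_a\, ,\qquad K_a=(I+W_a)^{-1}-I\, .
\end{equation}
For a graph with $p=1$ and $W_a^{12}=1/r$, this is the matrix of \cite{SKZ} divided by $r^2-1$. We write $\hat W_a$ for $W_a$ padded with zeros to size $np\times np$, and $M_+$ for the positive part of a symmetric matrix $M$. ``With high probability'' (w.h.p.) means with probability tending to one as $n\to\infty$.

Our first result needs no planted structure. Take a finite list of potential factors of arity at most $k$, each with its own weight, and include each an independent Poisson number of times with mean $\lambda_a$. Assume that, for a constant $C_0$ and every nonempty $J\subset[n]$,
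\begin{equation}\label{flat}
\sum_{a\supseteq J}\lambda_a\le C_0\,n^{1-|J|}\, ,\qquad C_0^{-1}I\preceq I+W_a\preceq C_0I\, .
\end{equation}

\begin{theorem}\label{thm1}
Let $\bar W=\sum_a\lambda_a\hat W_a$. There is $C=C(k,p,C_0)$ such that w.h.p.
\[
H\succeq-(\bar W-I)_+-C(\log n)^{-2/3}I\, .
\]
\end{theorem}

In a \emph{planted model}, vertex $i$ has a hidden label $\sigma_i\in[q]$. Group $\alpha$ has size $n_\alpha=\pi_\alpha n+O(n^{2/3})$ with $\pi_\alpha>0$, which holds w.h.p.\ for independent labels. There are finitely many factor types $f$, each with an arity $k_f$ and a rate function $\psi_f:[q]^{k_f}\to[0,\infty)$ that is not identically zero. Each tuple $(i_1,\dots,i_{k_f})$ of distinct vertices receives a Poisson number of factors of type $f$, with mean $\psi_f(\sigma_{i_1},\dots,\sigma_{i_{k_f}})/n^{k_f-1}$. We observe the factors and their types, and choose one weight $W_f$ per type. All parameters are fixed as $n\to\infty$.

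The results also hold for simple graphs and hypergraphs with independent Bernoulli edges. Indeed, such a model is a Poisson model conditioned on having no repeated edge, an event of probability bounded away from zero. The means of that Poisson model differ from those above by factors $1+O(1/n)$, which changes the law by $o(1)$ in total variation.

Let $\nu(f,\tau)=\psi_f(\tau)\prod_u\pi_{\tau_u}$ be the density of factors of type $f$ with labels $\tau$. For functions $\phi:[q]\to\R^p$, and functions $X$ from $[q]$ to symmetric $p\times p$ matrices, define
\begin{align}
(\cT\phi)(\alpha)&=\frac1{\pi_\alpha}\sum_{f,\tau}\nu(f,\tau)\sum_{u\ne v}\mathbf 1_{\tau_u=\alpha}\,W_f^{uv}\phi(\tau_v)\, ,\\
(\cS X)(\alpha)&=\frac1{\pi_\alpha}\sum_{f,\tau}\nu(f,\tau)\sum_{u\ne v}\mathbf 1_{\tau_u=\alpha}\,W_f^{uv}X(\tau_v)W_f^{vu}\, .
\end{align}
Both operators are self-adjoint in $L^2(\pi)$. The first propagates the signal and the second the variance of the noise. Let $\rho$ be the spectral radius of $\cS$. For a graph with equal expected degrees, $\rho=d/r^2$, so $\rho=1$ is the choice of \cite{SKZ}. Let $\mu^\circ$ be the maximum of $\langle\phi,\cT\phi\rangle$ over unit $\phi$ with $\pi$-mean zero.

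The isometry $(\Phi\phi)_i=(\pi_{\sigma_i}/n_{\sigma_i})^{1/2}\phi(\sigma_i)$ maps $L^2(\pi;\R^p)$ onto the vectors that are constant on each group. Call a vector \emph{centered} if its $n$ blocks sum to zero, and let $H^\circ$ be the compression of $H$ to centered vectors. A centered unit vector $\xi$ is \emph{informative} if $|\Phi^*\xi|$ is at least a positive constant independent of $n$.

The algorithm computes the lowest eigenvector $\xi$ of $H^\circ$ and rounds it. Each vertex $i$ picks a coordinate $t\in[p]$ at random and clips $\sqrt n\,\xi_{i,t}$ to $[-T,T]$, where $T$ is a large constant. If the clipped value is $z$, the vertex joins the class $(t,+)$ with probability $\frac12+\frac{z}{2T}$, and the class $(t,-)$ otherwise. We speak of \emph{weak recovery} when the frequencies of some class in two of the groups differ by a positive constant. For $p=1$ this is the definition of \cite{AS}.

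\begin{theorem}\label{thm2}
Fix a planted model and weights. Let $\mu_1\ge\dots\ge\mu_m$ be the eigenvalues of $\cT$ that exceed $1$, and let $E$ be the image under $\Phi$ of the span of their eigenfunctions. Let $h_1\le h_2\le\cdots$ be the eigenvalues of $H$, and $\varepsilon_n=(\log n)^{-1/2}$. There is $c>0$ such that the following hold w.h.p.

(a) For any value of $\rho$, at most $m$ eigenvalues of $H$ lie below $-\varepsilon_n$. For each fixed $\gamma>0$, every centered unit $\xi$ with $\xi^TH\xi\le-\gamma$ is informative.

(b) If $\rho\le1$, exactly $m$ eigenvalues lie below $-\varepsilon_n$, and
\[
c(\mu_j-1)^2\le-h_j\le\mu_j-1+\varepsilon_n\qquad(j\le m)\, .
\]
All principal angles between the span of their eigenvectors and $E$ have squared cosine at least $c(\mu_m-1)^2/(\mu_1-1)$.

(c) If $\rho\le1<\mu^\circ$, the lowest eigenvalue of $H^\circ$ is at most $-c(\mu^\circ-1)^2$. Its eigenvector is informative, and the algorithm achieves weak recovery.
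\end{theorem}

It remains to choose the weights. Let $\nu_f=\sum_\tau\nu(f,\tau)$ and $P_f=\nu(f,\cdot)/\nu_f$. The model is \emph{balanced} if every one-vertex marginal of every $P_f$ equals $\pi$. This is the usual condition under which local degrees carry no information and $\pi$ is a fixed point of BP. Choose $\zeta:[q]\to\R^{q-1}$ with mean zero and identity covariance under $\pi$. Let $\Gamma_f$ be the covariance matrix with blocks $\Gamma_f^{uv}=\E_{P_f}[\zeta(\tau_u)\zeta(\tau_v)^T]$. The KS parameter $\kappa$ is the spectral radius of
\begin{equation}\label{kappa}
\cK(X)=\sum_f\nu_f\sum_{u\ne v}\Gamma_f^{uv}X\,\Gamma_f^{vu}
\end{equation}
on symmetric matrices. It is the growth rate of the squared norm of a BP perturbation on the tree \cite{LMR}. For the SBM, $\kappa>1$ is (\ref{ks}).

\begin{theorem}\label{thm3}
Consider a balanced planted model with $\kappa>1$.

(a) The weights $W_f=(\Gamma_f-I)/\sqrt\kappa$ satisfy (\ref{adm}), $\rho=1$ and $\mu^\circ=\sqrt\kappa$. With them, the algorithm achieves weak recovery w.h.p.

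(b) List all systems of rational weights, for all $p$, so that each occurs infinitely often. Stop at the first index $j$ for which $H^\circ$ has an eigenvalue below $-1/j$, and return its eigenvector. This procedure uses neither $q$, $\pi$ nor the rates. W.h.p.\ it stops after a bounded number of steps and returns an informative vector.
\end{theorem}

The bound on the number of steps in (b) depends on the model and may be very large. In several examples of Sec.~\ref{sec:ex} the weights depend only on the average degree, and no search is needed.

\section{Derivation and relation to previous works}\label{sec:PW}

This section is motivation only. The matrix (\ref{BH}) and its two interpretations below go back to Watanabe and Fukumizu \cite{WF}.

\subsection{Relation with the non-backtracking matrix}

Suppose that messages $z_{i\to a}\in\R^p$ solve the linearized BP equations $z_{i\to a}=\sum_{b\ni i,\,b\ne a}(W_bz_b)_i$, where $z_b=(z_{j\to b})_{j\in b}$. Then $x_i=\sum_{b\ni i}(W_bz_b)_i$ satisfies $x_a=(I+W_a)z_a$, and therefore $Hx=0$. This is the Ihara--Bass correspondence. In \cite{SZ,MRW}, negative eigenvalues are bounded in number by combining it with the trace-method estimates of \cite{BLM}.

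We proceed differently. On a forest, $G=H^{-1}$ has identity diagonal blocks, and a new factor that joins distinct trees changes $G$ exactly into $G+G\hat W_aG$. This is linear in the weight, so after subtracting the mean it defines a positive matrix martingale. We run this martingale on the random factor graph and remove the few vertices at which it misbehaves.

Using the trace of an inverse as a potential under low-rank updates is the barrier method of Batson, Spielman and Srivastava \cite{BSS}, applied to spectral edges of random matrices in \cite{CT}. A resolvent flow in which edges arrive one at a time is studied in \cite{HK}. We also use the IMS localization formula \cite{CFKS}. Test vectors built from the labels on the limiting tree were used for graphs in \cite{DM1,DM2}, and the rounding follows \cite{FSZ,DM2}.

\subsection{Hessian of the Bethe free energy}

Give the factors of type $f$ the law $P_f^s=(1-s)\pi^{\otimes k_f}+sP_f$, where $s\in(0,1)$ acts as an inverse temperature. In a balanced model, its covariance matrix is $I+W_f$ with $W_f=s(\Gamma_f-I)$. In terms of relative entropies, the Bethe free energy of beliefs $b_a,b_i$ is
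\[
\sum_a{\rm KL}(b_a\|P_a^s)+\sum_i(1-d_i)\,{\rm KL}(b_i\|\pi)\, ,
\]
where $d_i$ is the degree of $i$. Fix small magnetizations $x_i=\E_{b_i}\zeta$ and minimize over the $b_a$. To second order one finds $\frac12\sum_ax_a^T(I+W_a)^{-1}x_a+\frac12\sum_i(1-d_i)|x_i|^2=\frac12x^THx$. Theorem~\ref{thm3} takes $s=\kappa^{-1/2}$, the analogue of the spin glass point used in \cite{SKZ}.

\section{The spectrum of the Bethe Hessian}\label{sec:spec}

Sections~\ref{sec:mart}--\ref{sec:glue} prove Theorem~\ref{thm1}. We show that the inequality holds away from a small set of vertices, that $H$ is almost positive on every small set, and then glue the two statements. Sections~\ref{sec:test} and \ref{sec:end} construct the outliers and prove Theorems~\ref{thm2} and \ref{thm3}.

Throughout, $n$ is large, $C$ denotes constants independent of $n$, and $M_{ij}$ is a $p\times p$ block of $M$. By (\ref{flat}), $\|\bar W_{ij}\|\le C/n$, $\|\bar W\|\le C$ and $\Lambda:=\sum_a\lambda_a\le C_0n$. By the Poisson tail bound, w.h.p.\ all degrees are at most $\log n$.

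\subsection{Positivity away from few vertices}\label{sec:mart}

\begin{lemma}\label{lem:update}
Let $G\succ0$, let $W$ be symmetric, and let $U$ and $\gamma>0$ satisfy $U^TGU\preceq\gamma I$ and $I+\gamma W\succ0$. Then $G'=G+GUWU^TG$ is positive definite, and
\[
G'^{-1}\preceq G^{-1}-UW(I+\gamma W)^{-1}U^T\, .
\]
\end{lemma}

\begin{proof}
Put $V=\gamma^{-1/2}G^{1/2}U$ and $Y=I+\gamma W$. Then $R=I-VV^T\succeq0$, so
\[
\begin{pmatrix}VYV^T&VV^T\\VV^T&VY^{-1}V^T\end{pmatrix}+\begin{pmatrix}R&R\\R&R\end{pmatrix}
=\begin{pmatrix}I+V(Y-I)V^T&I\\I&I+V(Y^{-1}-I)V^T\end{pmatrix}
\]
is positive semidefinite. Hence its upper left block is positive definite, with inverse at most the lower right block. The upper left block is $G^{-1/2}G'G^{-1/2}$, and conjugating by $G^{-1/2}$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:pin}
W.h.p.\ there is a set $Z$ of at most $n^{4/5}$ vertices such that $x^T[H+(\bar W-I)_+]x\ge-n^{-1/10}|x|^2$ for all $x$ vanishing on $Z$.
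\end{lemma}

\begin{proof}
Set $\delta=n^{-1/8}$, $L=n^{1/4}$ and $N=n^3$. Generate the factors in $N$ independent steps: each step draws $a$ with probability $\lambda_a/N$, and nothing with probability $1-\Lambda/N$. The resulting law is within $\Lambda^2/N=O(1/n)$ of the Poisson model in total variation.

\emph{States.} A state consists of a set $Z$ of pinned vertices and a symmetric matrix $G$. This matrix vanishes on the rows and columns of $Z$ and is positive definite on the others, and $G^{-1}$ denotes the inverse of the latter block. Let $\chi_i=\sum_j\|G_{ij}\|_F^2$. To \emph{pin} $i\notin Z$ is to add it to $Z$ and to replace $G$ with $G-G_{\cdot i}G_{ii}^{-1}G_{i\cdot}$. By the Schur complement formula, this deletes the rows and columns of $i$ from $G^{-1}$. It decreases $G$ in the semidefinite order, and lowers $\tr G$ by at least $\chi_i/\|G_{ii}\|$. The state is \emph{stable} if
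\begin{equation}\label{stable}
\|G_{ii}\|\le1+\delta\quad\text{and}\quad\chi_i\le L\qquad\text{for all }i\, .
\end{equation}

Start from $Z=\emptyset$ and $G_0=g(\bar W)$, where $g(t)=1/\max(1-t,\delta)$. On the spectrum of $\bar W$ we have $g(t)=1+t+t^2g_1(t)$ with $|g_1|\le C/\delta$. The rows of $\bar W$ have norm at most $C/\sqrt n$, so $\|(G_0-I)_{ij}\|\le C/(n\delta)$. Thus the initial state is stable, and $\|(G_0)_{ii}\|\le1+\delta/2$. Moreover
\begin{equation}\label{init}
G_0^{-1}-I+\bar W\preceq(\bar W-I)_++\delta I\, .
\end{equation}

\emph{Dynamics.} In a stable state, call a potential factor \emph{bad} if $\|G_{ij}\|>\delta$ for two distinct vertices $i,j$ in it, and \emph{good} otherwise. Each vertex belongs to at most $L/\delta^2$ such pairs. Using (\ref{flat}) with $|J|=2$ and $|J|=3$, we get
\begin{equation}\label{bad}
\sum_{a\text{ bad}}\lambda_a\le\frac{CL}{\delta^2}\, ,\qquad\max_i\sum_{a\ni i,\ a\text{ bad}}\lambda_a\le\frac{CL}{n\delta^2}\, .
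\end{equation}
Hence $\bar W_G=\sum_{a\text{ good}}\lambda_a\hat W_a$ satisfies $\|\bar W_G-\bar W\|\le Cn^{-1/2}$. In each step we replace $G$ with $G+GXG$, where
\[
X=\begin{cases}\hat W_a&\text{if a good factor $a$ is drawn,}\\0&\text{if a bad factor is drawn,}\\-\bar W_G/(N-\Lambda)&\text{if nothing is drawn.}\end{cases}
\]
The conditional mean of $X$ given the past is zero. If a bad factor was drawn, we then pin its unpinned vertices. Finally, we pin vertices that violate (\ref{stable}), one at a time, until the state is stable.

\emph{Comparison with $H$.} We apply Lemma~\ref{lem:update} on the unpinned coordinates. For a good factor $a$, the submatrix of $G$ indexed by $a$ has norm at most $\gamma=1+k\delta$. By (\ref{flat}), $I+\gamma W_a\succ0$ and $-W_a(I+\gamma W_a)^{-1}\preceq K_a+C\delta I$. So $G$ stays positive definite, and $x^TG^{-1}x$ increases by at most $x_a^TK_ax_a+C\delta|x_a|^2$.

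If nothing is drawn, take $\gamma=n\ge\sqrt{nL}\ge\|G\|$ and note that $\|X\|\le C/N$. Again $G$ stays positive definite, and $G^{-1}$ increases by at most
\[
-X+\frac{Cn}{N^2}I\preceq\frac{\bar W+Cn^{-1/2}I}{N-\Lambda}\, .
\]

Work on the event that all degrees are at most $\log n$. Then nothing is drawn in all but $O(n\log n)$ steps. Let $x$ vanish on the final set $Z$. Bad factors lie inside $Z$, so they do not contribute to $x^THx$. Summing over the steps gives
\[
0\le x^TG_N^{-1}x\le x^T\big[G_0^{-1}+(H-I)+\bar W\big]x+C\delta\log n\,|x|^2\, .
\]
With (\ref{init}), this is the claimed inequality.

\emph{Size of $Z$.} There are three kinds of pinned vertices.

(i) Vertices of bad factors. By (\ref{bad}), their expected number is at most $CL/\delta^2$.

(ii) Vertices pinned with $\chi_i>L$ and $\|G_{ii}\|\le1+\delta$. Each lowers $\tr G$ by at least $L/2$. The other pinnings do not raise the trace, and the increments $\tr(GXG)$ have mean zero. Since $\tr G_0\le2np$ and $\tr G_N\ge0$, their expected number is at most $4np/L$.

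(iii) Vertices pinned with $\|G_{ii}\|>1+\delta$. Let $Y_i$ be the martingale whose increments are $(GXG)_{ii}$. Pinning decreases $G$, so $G_{ii}\preceq(G_0)_{ii}+Y_i$ at all times. Thus $i$ can be of this kind only if $\|Y_i\|_F$ reaches $\delta/2$. Because $W_a$ has zero diagonal blocks, each increment has conditional second moment at most
\[
\frac CN\sum_a\lambda_a\sum_{j\ne l\in a}\|G_{ij}\|_F^2\|G_{il}\|_F^2+\frac{C\chi_i^2}{N^2}\le\frac{CL^2}{nN}\, .
\]
By Doob's inequality, $\|Y_i\|_F$ reaches $\delta/2$ with probability at most $CL^2/(n\delta^2)$. The expected number of these vertices is at most $CL^2/\delta^2$.

Altogether $\E|Z|\le Cn^{3/4}$, and Markov's inequality concludes the proof.
\end{proof}

\subsection{Positivity on small sets}

\begin{lemma}\label{lem:small}
Let $\eta=(\log n)^{-2/3}$. W.h.p., $x^THx\ge-\eta|x|^2$ for all $x$ supported on at most $n^{9/10}$ vertices.
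\end{lemma}

\begin{proof}
For $S\subset[n]$ let $e(S)=\sum_a(|a\cap S|-1)_+$, summed over the factors present. If $|S|=u$, the factors meeting $S$ in $j$ vertices have total rate at most $C_0u(u/n)^{j-1}$. The Poisson generating function then gives $\E\,(n/u)^{e(S)}\le e^{kC_0u}$. By Markov's inequality and a union bound, the probability that some $S$ with $|S|\le n^{9/10}$ has $e(S)>(1+\eta)|S|$ is at most
\[
\sum_{u=1}^{n^{9/10}}\Big(\frac{en}u\Big)^ue^{kC_0u}\Big(\frac un\Big)^{(1+\eta)u}\le\sum_{u\ge1}\big(e^{1+kC_0}n^{-\eta/10}\big)^u=o(1)\, .
\]

Assume that there is no such $S$. We have $x_a^T(I+W_a)^{-1}x_a\ge2y^Tx_a-y^T(I+W_a)y$ for every $y$. Taking $y$ equal to $x_j$ in block $j$ and zero elsewhere shows that the left side is at least $\max_{j\in a}|x_j|^2$. With $S_t=\{j:|x_j|^2>t\}$, we obtain
\[
x^THx\ge|x|^2-\sum_a\Big(\sum_{j\in a}|x_j|^2-\max_{j\in a}|x_j|^2\Big)=\int_0^\infty\big(|S_t|-e(S_t)\big)\,dt\ge-\eta|x|^2\, .\qedhere
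\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{sec:glue}

Assume the conclusions of Lemmas~\ref{lem:pin} and \ref{lem:small}, and that all degrees are at most $\log n$. Two vertices are at distance one if they share a factor. Let $R=\lceil(\log n)^{5/6}\rceil$ and $\theta_i=\frac\pi2\min\{{\rm dist}(i,Z)/R,1\}$. For a unit vector $x$, put $x'_i=x_i\sin\theta_i$ and $x''_i=x_i\cos\theta_i$. Then
\[
x^THx-x'^THx'-x''^THx''=\sum_{i,j}\big(1-\cos(\theta_i-\theta_j)\big)\,x_i^TH_{ij}x_j\, .
\]
Neighbors have $|\theta_i-\theta_j|\le\pi/(2R)$, and $\sum_j\|H_{ij}\|\le C\log n$. So the right side is at most $C\log n/R^2\le C\eta$ in absolute value.

The vectors $x''$ and $x-x'$ are supported within distance $R$ of $Z$, on at most $n^{4/5}(k\log n)^R\le n^{9/10}$ vertices. Lemma~\ref{lem:small} gives $x''^THx''\ge-\eta$. Since $x'$ vanishes on $Z$, Lemma~\ref{lem:pin} gives $x'^THx'\ge-x'^T(\bar W-I)_+x'-n^{-1/10}$. Finally, $(t-1)_+\le t^2$ and $\|\bar W_{ij}\|\le C/n$ imply
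\[
|(\bar W-I)_+^{1/2}(x-x')|\le|\bar W(x-x')|\le Cn^{-1/20}\, .
\]
Hence $x'^T(\bar W-I)_+x'\le x^T(\bar W-I)_+x+Cn^{-1/20}$. Adding these estimates proves the theorem. \qed

\subsection{Test vectors}\label{sec:test}

We now turn to planted models, whose local limit is the following Poisson tree. A vertex of label $\alpha$ has, for each $(f,\tau,u)$ with $\tau_u=\alpha$, a Poisson number of child factors with mean $\nu(f,\tau)/\pi_\alpha$. These have type $f$ and labels $\tau$, and the parent is in position $u$. Their other vertices reproduce independently in the same way. Seen from a vertex, the root label has law $\pi$. Seen from a factor, $(f,\tau)$ has intensity $\nu$, and the vertices of the factor root independent trees.

We use the standard law of large numbers for this limit. Consider a function of the labeled neighborhood of fixed radius that is bounded by a polynomial in the size of that neighborhood. Its sum over vertices, or over factors, divided by $n$, converges in probability to the corresponding tree expectation. This holds because the explorations from two vertices couple with two independent trees with probability $1-o(1)$, and neighborhood sizes have moments of all orders bounded uniformly in $n$.

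\begin{lemma}\label{lem:test}
Assume $\rho\le1$. There is a constant $C_1$ and, for each integer $R\ge1$, a random linear map $\phi\mapsto x\in(\R^p)^n$, such that the following limits exist in probability and satisfy
\[
\lim\frac{x^THx}n\le\Big(1+\frac{C_1}R\Big)\|\phi\|^2-\langle\phi,\cT\phi\rangle\, ,\qquad
\lim\frac{|x|^2}n\le C_1R\|\phi\|^2\, ,\qquad
\lim\frac1n\sum_ix_i=\E_\pi\phi\, .
\]
\end{lemma}

\begin{proof}
Put $y_i^0=y^0_{i\to a}=\phi(\sigma_i)$ and, for $\ell\ge0$,
\[
y_i^{\ell+1}=\sum_{b\ni i}(W_by_b^\ell)_i-\mathbf 1_{\ell=0}(\cT\phi)(\sigma_i)\, ,\qquad
y_{i\to a}^{\ell+1}=y_i^{\ell+1}-(W_ay_a^\ell)_i\, ,
\]
where $y_b^\ell=(y_{j\to b}^\ell)_{j\in b}$. Let $c_0=1$ and $c_\ell=(1-(\ell-1)/R)_+$ for $\ell\ge1$, and define
\[
x_i=\sum_{\ell\ge0}c_\ell\,y_i^\ell\, ,\qquad
\tilde z_a=\sum_{\ell\ge0}c_{\ell+1}\,y_a^\ell\, ,\qquad
e_a=\sum_{\ell\ge0}(c_\ell-c_{\ell+1})\,y_a^\ell=\frac1R\sum_{\ell=1}^Ry_a^\ell\, .
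\]
Since $c_1=1$, the recursion gives
\begin{equation}\label{ident}
x_i=(\phi-\cT\phi)(\sigma_i)+\sum_{a\ni i}(W_a\tilde z_a)_i\, ,\qquad x_a=(I+W_a)\tilde z_a+e_a\, .
\end{equation}
These are local functions, so it suffices to compute on the tree.

Let $o$ be the root. By the definition of $\cT$, $y_o^1$ has mean zero given $\sigma_o$. For $\ell\ge1$, $y_o^\ell$ is a linear combination of such terms attached to the vertices of depth $\ell-1$. It therefore has mean zero given the first $\ell-1$ generations, and the $y_o^\ell$ are orthogonal.

Let $V_\ell(\alpha)$ be the covariance of $y_o^\ell$ given $\sigma_o=\alpha$. Given the first generation, the incoming messages of order $\ell\ge1$ are independent with mean zero, so $V_{\ell+1}=\cS V_\ell$. As $\cS$ is self-adjoint and $\rho\le1$, we get $\tr V_\ell(\alpha)\le C\|\phi\|^2$ uniformly in $\ell\ge1$. Consequently
\begin{equation}\label{var}
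\E x_o=\E_\pi\phi\, ,\qquad\E|x_o|^2\le CR\|\phi\|^2\, ,\qquad\E|e_a|^2\le C\|\phi\|^2/R\, .
\end{equation}

Write $\E_\nu$ for the expectation around a factor, summed over $(f,\tau)$ with weights $\nu$. By the first identity in (\ref{ident}), $x_o$ given $\sigma_o$ is a shifted compound Poisson variable with mean $\phi(\sigma_o)$. Its variance formula yields
\[
\E|x_o|^2=\|\phi\|^2+\E_\nu|W_a\tilde z_a|^2\, .
\]
The second identity and $K_a=-W_a(I+W_a)^{-1}$ yield
\[
x_a^TK_ax_a=-\tilde z_a^TW_a\tilde z_a-|W_a\tilde z_a|^2-2e_a^TW_a\tilde z_a+e_a^TK_ae_a\, .
\]
Given $(f,\tau)$, the pairs $(\tilde z_{j\to a},e_{j\to a})$, $j\in a$, are independent, with means $(\phi(\sigma_j),0)$. Since $W_a$ has zero diagonal blocks, $\E_\nu\,\tilde z_a^TW_a\tilde z_a=\langle\phi,\cT\phi\rangle$ and $\E_\nu\,e_a^TW_a\tilde z_a=0$. The terms $|W_a\tilde z_a|^2$ cancel, and
\[
\lim\frac{x^THx}n=\|\phi\|^2-\langle\phi,\cT\phi\rangle+\E_\nu\,e_a^TK_ae_a\, .
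\]
The lemma follows from (\ref{var}).
\end{proof}

\subsection{Proof of Theorems~\ref{thm2} and \ref{thm3}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(a) A planted model satisfies (\ref{flat}). Counting tuples shows that the blocks of $\bar W-\Phi\cT\Phi^*$ are $O(n^{-4/3})$ off the diagonal and $O(1/n)$ on it, so its Frobenius norm is $O(n^{-1/3})$. The map $M\mapsto(M-I)_+$ is $1$-Lipschitz in that norm. Theorem~\ref{thm1} thus gives, w.h.p.,
\begin{equation}\label{main}
H\succeq-\Phi(\cT-I)_+\Phi^*-\varepsilon_nI\, .
\end{equation}
By the min-max principle, $h_{m+1}\ge-\varepsilon_n$, and $h_j\ge-(\mu_j-1)-\varepsilon_n$ for $j\le m$. If a unit vector has $\xi^TH\xi\le-\gamma<-\varepsilon_n$, then $m\ge1$ and its projection on $E$ satisfies
\begin{equation}\label{overlap}
|\Phi^*\xi|^2\ge|P_E\xi|^2\ge\frac{\gamma-\varepsilon_n}{\mu_1-1}\, .
\end{equation}

(b) Apply Lemma~\ref{lem:test} with $R=\lceil2C_1/(\mu_j-1)\rceil$ on the span of the first $j$ eigenfunctions of $\cT$. This space has finite dimension, so the quadratic forms converge uniformly on its unit sphere. W.h.p., for all $\phi$ in it,
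\[
x^THx\le-\tfrac13(\mu_j-1)\,n\|\phi\|^2\, ,\qquad|x|^2\le2C_1R\,n\|\phi\|^2\, .
\]
The first bound makes $\phi\mapsto x$ injective. Hence $h_j\le-(\mu_j-1)/(6C_1R)\le-c(\mu_j-1)^2$. The span of the first $m$ eigenvectors has the same dimension as $E$, and (\ref{overlap}) with $\gamma=c(\mu_m-1)^2$ applies to all its unit vectors. This bounds the principal angles, after decreasing $c$.

(c) Use the same argument with a mean-zero $\phi$ attaining $\mu^\circ$. Let $\bar x$ be the vector whose blocks all equal $n^{-1}\sum_ix_i$, which tends to zero in probability. Then $|\bar x|^2$ and $|H\bar x|^2\le C|\bar x_1|^2\sum_i(1+d_i)^2$ are both $o(n)$ in probability. So the centered vector $x-\bar x$ obeys the same limiting bounds as $x$. This gives the eigenvalue bound, and the eigenvector $\xi$ is informative by (a).

For the rounding, let $\bar\xi(\alpha)$ be the average of $\sqrt n\,\xi_i$ over group $\alpha$. Then
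\[
\sum_\alpha\frac{n_\alpha}n|\bar\xi(\alpha)|^2=|\Phi^*\xi|^2\, ,\qquad\sum_\alpha n_\alpha\bar\xi(\alpha)=0\, .
\]
Choose $\alpha$ maximizing $|\bar\xi(\alpha)|$, and $\alpha'$ with $\bar\xi(\alpha)\cdot\bar\xi(\alpha')\le0$. In some coordinate $t$, these two averages differ by at least $|\Phi^*\xi|/\sqrt p\ge c'>0$. Clipping changes a number $z$ by at most $z^2/T$, and hence a group average by at most $2/(T\min_\alpha\pi_\alpha)$. For a large constant $T$, a gap $c'/2$ remains. By Hoeffding's inequality, the frequencies of the class $(t,+)$ in the two groups differ w.h.p.\ by at least $c'/(4pT)-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) Let $W_f=s(\Gamma_f-I)$ with $0<s<1$. Balance gives $\Gamma_f^{uu}=I$, and $I+W_f\succeq(1-s)I$, so (\ref{adm}) holds. Balance also shows that $\cS$ acts on constant functions as $s^2\cK$. Both maps preserve the semidefinite order, so their spectral radii are the growth rates of their iterates on $I$. Hence $\rho=s^2\kappa$.

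The mean-zero functions are those of the form $\phi=X\zeta$. For any weights,
\begin{equation}\label{TX}
\|\phi\|^2=\|X\|_F^2\, ,\qquad\langle\phi,\cT\phi\rangle=\sum_f\nu_f\sum_{u\ne v}\tr\big(X^TW_f^{uv}X\,\Gamma_f^{vu}\big)\, .
\end{equation}
The map $\cK$ is self-adjoint and order preserving, so $|\langle X,\cK X\rangle|\le\langle|X|,\cK|X|\rangle$ for symmetric $X$. Thus $\kappa$ is an eigenvalue of $\cK$, and its eigenvector gives $\mu^\circ\ge s\kappa$.

Conversely, let $X=U\Sigma V^T$ be a singular value decomposition. The trace in (\ref{TX}) is the inner product of $\Sigma^{1/2}U^TW_f^{uv}U\Sigma^{1/2}$ and $\Sigma^{1/2}V^T\Gamma_f^{uv}V\Sigma^{1/2}$. With $X_1=U\Sigma U^T$ and $X_2=V\Sigma V^T$, the Cauchy--Schwarz inequality bounds the sum by $\langle X_1,\cS X_1\rangle^{1/2}\langle X_2,\cK X_2\rangle^{1/2}$. Therefore
\begin{equation}\label{opt}
\mu^\circ\le\sqrt{\rho\kappa}\qquad\text{for every choice of weights.}
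\end{equation}
So $\mu^\circ=s\kappa$ for our weights. Take $s=\kappa^{-1/2}$ and apply Theorem~\ref{thm2}(c).

(b) For $1/\kappa<s<\kappa^{-1/2}$ we have $\rho<1<\mu^\circ$. By continuity, some rational system satisfies the same inequalities. By Theorem~\ref{thm2}(c), it gives w.h.p.\ an eigenvalue of $H^\circ$ below a constant $-\gamma<0$. It occurs at some fixed index $j_0>1/\gamma$, so w.h.p.\ the procedure stops by step $j_0$. The returned vector then has $\xi^TH\xi<-1/j_0$ for one of $j_0$ fixed systems. Theorem~\ref{thm2}(a) holds w.h.p.\ for all of them at once, so $\xi$ is informative.
\end{proof}

By (\ref{opt}), the weights of Theorem~\ref{thm3}(a) maximize $\mu^\circ$ among all weights with $\rho\le1$, in any dimension $p$.

\section{Examples}\label{sec:ex}

\subsection{Hypergraph block models}

Here each type $f$ is a layer of $k_f$-uniform hyperedges with a symmetric rate function. As in \cite{FSZ}, assume that all vertices have the same expected degree $d_f$ in layer $f$, which is the balance condition. Put $\beta_f=(k_f-1)d_f$. The off-diagonal blocks of $\Gamma_f$ all equal one symmetric matrix $M_f$, whose eigenvalues lie in $[-1/(k_f-1),1]$ because $\Gamma_f\succeq0$.

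Take $p=1$ and $W_f^{uv}=w_f$ for $u\ne v$. Condition (\ref{adm}) reads $-1/(k_f-1)<w_f<1$, and (\ref{BH}) becomes the $n\times n$ matrix
\begin{equation}\label{hyp}
H=I-\sum_f\frac{w_fA_f-(k_f-1)w_f^2D_f}{(1-w_f)\big(1+(k_f-1)w_f\big)}\, .
\end{equation}
Here $A_f$ counts the hyperedges of layer $f$ through two distinct vertices, and $D_f$ is the degree matrix of that layer. This is the matrix $H(\lambda)$ of \cite{FSZ}, with their weights divided by $\lambda$. We have $\rho=\sum_f\beta_fw_f^2$. The operator $\cT$ has the eigenvalue $\sum_f\beta_fw_f$ on constants, and acts as $\sum_f\beta_fw_fM_f$ on mean-zero functions. For $\rho=1$, Theorem~\ref{thm2}(b) gives exactly one negative outlier for each of these eigenvalues that exceeds $1$.

The non-backtracking method of \cite{FSZ} is proved to work when some non-trivial eigenvalue of $\cT$ exceeds $\sqrt\rho$ in modulus. By the Cauchy--Schwarz inequality, this can be arranged if and only if
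\begin{equation}\label{scal}
\kappa_{\rm sc}:=\max_{|\omega|=1}\sum_f\beta_f(\omega^TM_f\omega)^2>1\, .
\end{equation}
In that case take a maximizer $\omega$ and $w_f=\omega^TM_f\omega/\sqrt{\kappa_{\rm sc}}$. These weights satisfy (\ref{adm}), with $\rho=1$ and $\mu^\circ=\sqrt{\kappa_{\rm sc}}$. By Theorem~\ref{thm2}(c), the matrix (\ref{hyp}) achieves weak recovery throughout the region (\ref{scal}).

For two groups, and more generally when $M_f=\theta_fI$, we have $\kappa_{\rm sc}=\kappa=\sum_f\beta_f\theta_f^2$. So the optimally weighted Bethe Hessian reaches the BP threshold, as conjectured in \cite{FSZ}.

For a single layer, $w=\pm1/\sqrt{(k-1)d}$ depends only on the degree. For $k=2$ this is $r=\pm\sqrt d$, and Theorem~\ref{thm2} gives the count of \cite{DM1} and the positive overlap of \cite{DM2} for all $d>1$. It also applies to graphs whose groups have unequal degrees, with $r^2>1$ equal to the Perron eigenvalue of the mean offspring matrix.

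\subsection{Layers that require matrix weights}

Take three equal groups, one layer of edges and one layer of triples, with $\beta_2=\beta_3=\beta$. Edges never cross the partition $\{1\},\{2,3\}$, and triples never cross the partition $\{2\},\{1,3\}$. Precisely, a hyperedge picks a side of its partition with probability equal to the mass of that side, and its labels are independent and uniform on that side.

This model is balanced. We have $M_2=\omega_1\omega_1^T$ and $M_3=\omega_2\omega_2^T$, where the unit vectors $\omega_1,\omega_2$ represent the centered indicators of groups $1$ and $2$, so that $\omega_1\cdot\omega_2=-1/2$. The nonzero eigenvalues of $\cK$ are $\beta(1\pm\frac14)$. Let $t$ be the cosine of twice the angle between $\omega$ and $\omega_1-\omega_2$. Then $(\omega\cdot\omega_1)^4+(\omega\cdot\omega_2)^4=\frac78+\frac t2-\frac{t^2}4$, which is largest at $t=1$. Hence
\[
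\kappa=\tfrac54\beta\, ,\qquad\kappa_{\rm sc}=\tfrac98\beta\, .
\]
For $4/5<\beta\le8/9$, no scalar weighting meets the condition of \cite{FSZ}, while the $2n\times2n$ Bethe Hessian of Theorem~\ref{thm3} achieves weak recovery.

\subsection{Planted formulas}

In planted not-all-equal 3-SAT, the type of a clause is its sign pattern $(s_1,s_2,s_3)$, and $P_f$ is uniform on the six satisfying assignments. Then $\Gamma_f^{uv}=-s_us_v/3$ for $u\ne v$. If each variable is in $d$ clauses on average, $\kappa=2d/9$, in agreement with \cite{LMR}. The weights of Theorem~\ref{thm3} are $W_f^{uv}=-s_us_v/\sqrt{2d}$. For every $d>9/2$, the lowest eigenvector of this $n\times n$ matrix $H^\circ$ therefore has constant correlation with the planted assignment.

\section{Conclusion and perspectives}

The Bethe Hessian reaches the Kesten--Stigum threshold in every balanced planted factor graph with finitely many labels and factor types. Its negative outliers are controlled by a single inequality, which holds at all temperatures and does not refer to the labels. Because of this inequality, wrongly chosen weights may miss the signal but do not create spurious outliers, and so the weights can be searched for.

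Several questions remain. We bound the outliers and their overlaps but do not compute their limits, as \cite{DM2} does for graphs. Our recovery guarantee is for randomized rounding and does not cover $k$-means. When $\rho>1$ we obtain only an upper bound on the number of outliers. It would also be useful to replace the exhaustive search of Theorem~\ref{thm3}(b) with a local optimization of the weights.

\end{document}
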